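\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ric}{Ric}

\title[A short proof of the Wu--Zhu area bound]{A short proof of the Wu--Zhu area bound for minimal surfaces in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wu and Zhu that a closed Riemannian 4-manifold $M$ with $H_1(M)=0$, $|\Ric|\leq 3$, $\vol(M)>v>0$ and $\diam(M)\leq D$ contains a nonzero stationary integral 2-varifold of area at most $F(v,D)$. We sweep out $M$ by the planar slices of one simplicial cycle. The proof needs neither the bubble tree decomposition nor homological filling functions, and it does not use the hypothesis on $H_1(M)$.
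\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem below. We write $A_k(M)$ for the smallest mass of a nonzero $k$-dimensional stationary integral varifold in $M$.

\begin{theorem}\label{main}
For all $v,D>0$ there is a number $F(v,D)$ such that every closed Riemannian 4-manifold $M$ with $|\Ric|\leq 3$, $\vol(M)>v$ and $\diam(M)\leq D$ satisfies
$$A_2(M)\leq F(v,D).$$
\end{theorem}

N.~Wu and Z.~Zhu \cite[Theorem 1.1]{WZ} proved this under the additional assumption that $H_1(M)=0$.

The existence of stationary integral varifolds of every dimension is due to F.~Almgren and J.~Pitts \cite{Pitts}. Geometric bounds for their mass were found by A.~Nabutovsky and R.~Rotman \cite{NR04} in dimension one, and by P.~Glynn-Adey and Ye.~Liokumovich \cite{GAL} in codimension one under a lower Ricci bound. In \cite{NR06}, Nabutovsky and Rotman bounded $A_2(M)$ in terms of the diameter and the first homological filling function, provided that $H_1(M)=0$. Wu and Zhu obtained their theorem by estimating this function. They cut a 1-cycle along the bodies and necks of the bubble tree decomposition of J.~Cheeger and A.~Naber \cite{CN}, and fill the pieces using the topology of the necks and a bound from \cite{NR03} for integer fillings in a simplicial complex. Recently, T.~Zhang and Z.~Zhu \cite{ZZ} proved a mod 2 version of the filling estimate for cycles that bound, with no assumption on homology. Their proof also goes through bodies and necks.

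We deduce Theorem~\ref{main} from an inequality that involves no hypothesis on curvature or topology. To state it, we need one definition.

\begin{definition}\label{def}
Let $M$ be a closed Riemannian $n$-manifold. A \emph{chart of radius $s$} at $x\in M$ is a smooth embedding $\phi$ of the open Euclidean ball $B_s(0)\subset\R^n$ into $M$ such that $\phi(0)=x$ and
$$\tfrac12|\xi|\leq |d\phi(\xi)|\leq 2|\xi|$$
for all tangent vectors $\xi$. The \emph{chart radius} $\rho(x)$ is the supremum of those $s\in(0,1]$ for which there is a chart of radius $s$ at $x$.
\end{definition}

\begin{theorem}\label{ineq}
For every closed Riemannian $n$-manifold $M$ and every $1\leq k<n$,
$$A_k(M)\leq C(n)\int_M\rho^{\,k-n}\,d\vol.$$
\end{theorem}

\begin{remark}
Apart from textbook material, we quote two results. The first is the Almgren--Pitts min-max theorem, which enters \cite{WZ} through \cite{NR06}. The second is the estimate of Cheeger and Naber for the volume of the set where the harmonic radius is small, which bounds the integral in Theorem~\ref{ineq}. This estimate holds in every dimension, and is proved in \cite{CN} before the four-dimensional structure theory on which \cite{WZ} and \cite{ZZ} depend. The filling estimates of those two papers are of independent interest. We neither use nor reprove them.
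\end{remark}

Here is the idea of the proof. Suppose first that $M$ is triangulated by simplices $\sigma$, each uniformly bilipschitz to a regular simplex of some size $r_\sigma$. Take a generic map $M\to\R^{n-k}$ that is linear on each simplex. Its fibers sweep out $M$, and each fiber meets each simplex in at most one flat $k$-dimensional piece. So every fiber has mass at most a constant times $\sum r_\sigma^k$. If $r_\sigma$ is comparable to $\rho$ on $\sigma$, this sum is comparable to $\int\rho^{k-n}$. Neither the number of simplices nor the ratio of the largest to the smallest matters.

There is no need to construct such a triangulation. It is enough to represent the fundamental class by singular simplices of the right sizes, and we get these from the nerve of a covering. With $\Z_2$ coefficients each simplex of the nerve occurs at most once in a cycle, so there are no multiplicities to estimate.

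The individual devices are known. Mapping a manifold to a nerve and back is a standard method of quantitative topology, and nerves of coverings by contractible balls are central to \cite{NR03} and \cite{WZ}. Sweepouts by fibers of generic piecewise linear maps, and the idea of bounding a width by the volume of a skeleton, appear in the work of L.~Guth \cite{Guth}. For the corresponding use of $\Z_2$ coefficients, see \cite[Section 1.2]{GL}. Our contribution is to apply these ideas at the variable scale $\rho$, where they lead to an integral that is known to be bounded.

\section{Preliminaries}

Throughout, $M$ is a closed Riemannian $n$-manifold, $1\leq k<n$, and $B(x,s)$ is an open metric ball in $M$. The symbol $C(n)$ denotes constants depending only on $n$.

\subsection{Harmonic radius and chart radius}
The harmonic radius $r_h(x)$ is the supremum of those $s$ for which there are harmonic coordinates $\phi:B_s(0)\to M$, with $\phi(0)=x$, in which the metric satisfies
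$$\|g_{ij}-\delta_{ij}\|_{C^0}+s\|\partial g_{ij}\|_{C^0}\leq10^{-3}.$$
Such a map is a chart in the sense of Definition~\ref{def}. Hence
\begin{equation}\label{rh}
\rho\geq\min(1,r_h)>0.
\end{equation}

\begin{theorem}[\cite{CN}, Theorem 1.8 and Remark 1.11]\label{CN}
Suppose that $|\Ric|\leq n-1$ and $\vol B(p,1)>w>0$. Then for $0<a<4$ and $0<s\leq1$,
$$\vol\{x\in B(p,1): r_h(x)\leq s\}\leq C(n,w,a)\,s^a.$$
\end{theorem}

It is convenient to work with the slightly smaller scale $r=\rho/5$.

\begin{lemma}\label{chart}
The function $r$ is 1-Lipschitz. At each $x\in M$ there is a chart $\phi_x$ such that $\phi_x$ is 2-Lipschitz, and $\phi_x^{-1}$ is defined and 2-Lipschitz on $B(x,r(x))$.
\end{lemma}

\begin{proof}
Let $\phi$ be a chart of radius $s$ at $x$. It is 2-Lipschitz because its domain is convex. A curve from $x$ of length less than $s/2$ lifts under $\phi$ to a curve from $0$ of at most twice the length. So every $y\in B(x,s/2)$ equals $\phi(u)$ for some $u$ with $|u|\leq 2d(x,y)$, and $\phi(u+\cdot\,)$ is a chart of radius $s-2d(x,y)$ at $y$. It follows that $\rho(y)\geq\rho(x)-2d(x,y)$ for all $x,y$, which gives the first assertion.

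A minimizing geodesic between two points of $B(x,s/4)$ stays in $B(x,s/2)$, so $\phi^{-1}$ is 2-Lipschitz on $B(x,s/4)$. We take for $\phi_x$ a chart of radius $4r(x)<\rho(x)$.
\end{proof}

The next lemma is the usual argument that close maps are homotopic. Put $\delta=12^{-n-1}$.

\begin{lemma}\label{close}
If $h:M\to M$ is continuous and $d(h(x),x)\leq\delta r(x)$ for all $x$, then $h$ is homotopic to the identity.
\end{lemma}

\begin{proof}
Triangulate $M$ so finely that $\tau$ and $h(\tau)$ have diameter at most $\delta\min_M r$ for every simplex $\tau$, and choose a point $x_\tau\in\tau$. Set $H(x,0)=x$ and $H(x,1)=h(x)$. By induction on $q=\dim\tau$, we extend $H$ over $\tau\times[0,1]$ with image within distance $12^{q+1}\delta r(x_\tau)$ of $x_\tau$.

For a face $\tau'$ of $\tau$ we have $d(x_{\tau'},x_\tau)\leq\delta r(x_\tau)$, and so $r(x_{\tau'})\leq2r(x_\tau)$. Hence the boundary of the cell $\tau\times[0,1]$ is already mapped within distance $3\cdot12^q\delta r(x_\tau)<r(x_\tau)$ of $x_\tau$. Extend $H$ over the cell by coning to the origin in the chart $\phi_{x_\tau}$. By Lemma~\ref{chart}, this multiplies the distance bound by at most $4$.
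\end{proof}

\subsection{Nerve of a Whitney covering}
Let $0<\ep\leq1/9$. We will fix $\ep$ in Section~\ref{proofs}, depending only on $n$. Choose a maximal family of disjoint balls of the form $B(x_i,\ep r_i)$, where $r_i=r(x_i)$. It is finite because $\min_M r>0$. Put $U_i=B(x_i,3\ep r_i)$ and $N=145^n$.

\begin{lemma}\label{cover}
The balls $U_i$ cover $M$ and have the following properties.
\begin{enumerate}
\item If $U_i\cap U_j\neq\emptyset$, then $r_j\leq2r_i$ and $d(x_i,x_j)<9\ep r_i$.
\item Each $U_i$ meets at most $N$ of the balls $U_j$, itself included.
\item $\sum_i r_i^k\leq C(n)\,\ep^{-n}\int_M\rho^{k-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in M$. By maximality, there is an $i$ with
$$d(x,x_i)<\ep\bigl(r(x)+r_i\bigr)\leq\ep\bigl(2r_i+d(x,x_i)\bigr),$$
and then $x\in U_i$. If $U_i$ meets $U_j$, then $|r_i-r_j|\leq d(x_i,x_j)<3\ep(r_i+r_j)$, which gives (1).

By (1) and disjointness, the centers of the balls that meet $U_i$ lie in $B(x_i,9\ep r_i)$ and are at least $\ep r_i/2$ apart. Their preimages under $\phi_{x_i}$ lie in $B_{18\ep r_i}(0)$ and are at least $\ep r_i/4$ apart. Comparing Euclidean volumes gives (2).

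The ball $B(x_i,\ep r_i)$ contains $\phi_{x_i}(B_{\ep r_i/2}(0))$, so its volume is at least $(\ep r_i)^n/C(n)$. On this ball $\rho\leq10r_i$. Thus $r_i^k\leq C(n)\ep^{-n}\int_{B(x_i,\ep r_i)}\rho^{k-n}$, and summing over $i$ gives (3).
\end{proof}

Let $K$ be the nerve of the covering $\{U_i\}$. We realize it in a Euclidean space with orthonormal basis $\{e_i\}$, where $e_{i_0},\dots,e_{i_q}$ span a simplex when $U_{i_0}\cap\dots\cap U_{i_q}\neq\emptyset$. Every simplex has diameter at most $\sqrt2$. By Lemma~\ref{cover}(2), $\dim K<N$ and each vertex belongs to at most $2^N$ simplices. Note that $N$ does not depend on $\ep$.

\subsection{Sweepouts and the min-max theorem}
Let $\Zz_k(M;\Z_2)$ be the space of mod 2 flat $k$-cycles of finite mass, with the flat topology. Let $m=n-k$, and let $Q\subset\R^m$ be a closed cube. Almgren's construction \cite{Alm} assigns a class in $H_n(M;\Z_2)$ to each continuous map
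$$S:(Q,\partial Q)\to(\Zz_k(M;\Z_2),0),$$
as follows. Subdivide $Q$ into $3^{jm}$ equal cubes. For each cell $\alpha$ of the subdivision, choose a chain $S_\alpha$ of dimension $k+\dim\alpha$, equal to $S(\alpha)$ if $\alpha$ is a vertex and to $0$ if $\alpha\subset\partial Q$. For $\dim\alpha\geq1$, one requires that $\partial S_\alpha$ be the sum of the $S_\beta$ over the facets $\beta$ of $\alpha$, and that $\mass(S_\alpha)\to0$ uniformly as $j\to\infty$. For large $j$, the class of the cycle $\sum_{\dim\alpha=m}S_\alpha$ does not depend on these choices.

We call $S$ a \emph{sweepout} if this class is nonzero, the masses of the cycles $S(y)$ are bounded, and there is no concentration of mass:
\begin{equation}\label{conc}
\lim_{s\to0}\ \sup_{y\in Q,\,x\in M}\|S(y)\|(B(x,s))=0.
\end{equation}
Here $\|S(y)\|$ is the mass measure of $S(y)$.

\begin{theorem}[Almgren--Pitts]\label{AP}
If $S$ is a sweepout, then $M$ contains a nonzero stationary integral $k$-varifold of mass at most $\sup_{y\in Q}\mass(S(y))$.
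\end{theorem}

See \cite[3.13, 4.6, 4.10]{Pitts}. The passage from continuous families satisfying \eqref{conc} to the discrete families used by Pitts is in \cite[Section 2 and the appendices]{LMN}.

\section{Proofs of Theorems~\ref{ineq} and \ref{main}}\label{proofs}

We first represent the fundamental class $[M]\in H_n(M;\Z_2)$ by simplices of controlled size, and then slice these simplices.

\begin{lemma}\label{cycle}
For a suitable $\ep=\ep(n)$, there are a continuous map $\psi:K\to M$ and a mod 2 simplicial $n$-cycle $Z$ in $K$ such that:
\begin{enumerate}
\item $\psi$ is Lipschitz on each simplex and smooth in the interior of each simplex;
\item $\psi_*[Z]=[M]$;
\item $\sum_{\sigma\in Z}\Lip(\psi|_\sigma)^k\leq C(n)\int_M\rho^{k-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $L_0=0$ and $L_q=28L_{q-1}+36$, and take $\ep=\delta/(3L_N+9)$. Set $\psi(e_i)=x_i$. We extend $\psi$ by induction on $q$ so that
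\begin{equation}\label{lip}
\Lip(\psi|_\sigma)\leq L_q\,\ep r_i
\end{equation}
whenever $\sigma$ is a $q$-simplex and $e_i$ is its vertex of smallest index.

Let $\tau$ be the face of $\sigma$ opposite to $e_i$, and write $L=L_{q-1}$. By induction and Lemma~\ref{cover}(1), the map $\psi|_\tau$ is $2L\ep r_i$-Lipschitz, and its image lies within distance $(3L+9)\ep r_i<r_i$ of $x_i$. So $u=\phi_{x_i}^{-1}\circ\psi|_\tau$ is defined, with $\Lip(u)\leq4L\ep r_i$ and $|u|\leq(6L+18)\ep r_i$. Put
$$\psi\bigl((1-t)e_i+tz\bigr)=\phi_{x_i}\bigl(t\,u(z)\bigr),\qquad z\in\tau,\quad 0\leq t\leq1.$$
This agrees with the earlier definition on $\tau$. It also agrees on the faces containing $e_i$, since $e_i$ is their vertex of smallest index. By induction, it is smooth in the interior of $\sigma$. For two points $p=(1-t)e_i+tz$ and $p'=(1-t')e_i+t'z'$, both $|t-t'|$ and $|tz-t'z'|$ are at most $|p-p'|$. Hence $t|z-z'|\leq2|p-p'|$, and
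$$|t\,u(z)-t'u(z')|\leq\bigl(2\Lip(u)+\sup|u|\bigr)|p-p'|\leq(14L+18)\ep r_i|p-p'|.$$
Since $\phi_{x_i}$ is 2-Lipschitz, this proves \eqref{lip} and (1).

Let $\{\lambda_i\}$ be a partition of unity subordinate to $\{U_i\}$, and define $\pi:M\to K$ by $\pi=\sum\lambda_ie_i$. Given $x\in M$, let $i$ be the smallest index with $\lambda_i(x)>0$. Then $d(x,x_i)<3\ep r_i$, so $r_i\leq2r(x)$. By \eqref{lip},
$$d(\psi(\pi(x)),x)\leq(\sqrt2L_N+3)\ep r_i\leq\delta r(x).$$
By Lemma~\ref{close}, $\psi\circ\pi$ is homotopic to the identity. Thus (2) holds for any simplicial cycle $Z$ that represents $\pi_*[M]\in H_n(K;\Z_2)$.

As the coefficients are in $\Z_2$, the cycle $Z$ is a sum of distinct $n$-simplices of $K$. At most $2^N$ of them contain a given vertex, so
$$\sum_{\sigma\in Z}\Lip(\psi|_\sigma)^k\leq2^N(L_n\ep)^k\sum_ir_i^k.$$
Now (3) follows from Lemma~\ref{cover}(3).
\end{proof}

\begin{lemma}\label{slice}
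For $\psi$ and $Z$ as in Lemma~\ref{cycle}, there is a sweepout $S$ such that
$$\sup_y\mass(S(y))\leq2^{k/2}\sum_{\sigma\in Z}\Lip(\psi|_\sigma)^k.$$
\end{lemma}

\begin{proof}
Let $f$ be the linear map to $\R^m$ given by $f(e_i)=(i,i^2,\dots,i^m)$. Any $m+1$ of these points are affinely independent, and $m\leq n-1$. So $f$ has rank $m$ on every simplex of dimension $n-1$ or $n$. Let $Q$ be a cube containing $f(K)$ in its interior. For $y\in Q$, define the mod 2 $k$-chain
$$S(y)=\sum_{\sigma\in Z}\psi_\#\bigl(\sigma\cap f^{-1}(y)\bigr),$$
where slices of dimension less than $k$ count as zero. Then $S=0$ on $\partial Q$. Each slice is a convex polytope of diameter at most $\sqrt2$ in a $k$-plane, so its $k$-volume is at most $2^{k/2}$. This gives the mass bound. It remains to check that $S$ is a sweepout.

\emph{Continuity.} Fix $\sigma\in Z$. Choose affine coordinates $(z,y)\in\R^k\times\R^m$ on its span in which $f(z,y)=y$, and put $\sigma_y=\{z:(z,y)\in\sigma\}$. Since $f$ has rank $m$ on each facet of $\sigma$,
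\begin{equation}\label{null}
\{z:(z,y)\in\partial\sigma\}\ \text{ has measure zero in $\R^k$, for every $y$.}
\end{equation}
Hence, if $y_j\to y$, the indicator functions of $\sigma_{y_j}$ converge to that of $\sigma_y$ almost everywhere. The slice over $y_j$ therefore differs from a small translate of the slice over $y$ by a chain of small mass. So the slices, and their images under the Lipschitz map $\psi|_\sigma$, vary continuously in the flat topology.

\emph{No concentration of mass.} By compactness, it suffices to prove that $\|S(y_j)\|(B(p_j,s_j))\to0$ whenever $y_j\to y$, $p_j\to p$ and $s_j\to0$. Let $J$ be the $k$-dimensional Jacobian of $\psi|_\sigma$ in the variable $z$. It is bounded and continuous in the interior of $\sigma$. The contribution of $\sigma$ is at most
$$\int_{\{z\in\sigma_{y_j}:\ \psi(z,y_j)\in B(p_j,s_j)\}}J(z,y_j)\,dz.$$
By \eqref{null} and Fatou's lemma, the upper limit of these integrals is at most the integral of $J(\cdot,y)$ over $\{z\in\sigma_y:\psi(z,y)=p\}$. This is zero by the area formula.

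\emph{The homology class.} After a small generic translation of $Q$, the restriction of $f$ to each simplex of $K$ is transverse to each cell $\alpha$ of each of the countably many subdivisions of $Q$. Put
$$S_\alpha=\sum_{\sigma\in Z}\psi_\#\bigl(\sigma\cap f^{-1}(\alpha)\bigr).$$
The boundary terms that come from facets of the simplices $\sigma$ cancel, because $\partial Z=0$. So $\partial S_\alpha$ is the sum of the $S_\beta$ over the facets $\beta$ of $\alpha$. In particular, $S(y)$ is a cycle when $y$ is a vertex, and hence for every $y$ by continuity. In the $j$th subdivision we have $\mass(S_\alpha)=O(3^{-j\dim\alpha})$, uniformly in $\alpha$. Finally, $\sum_{\dim\alpha=m}S_\alpha=\psi_\#Z$, which represents $[M]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
By Lemmas~\ref{cycle} and \ref{slice}, there is a sweepout of $M$ by $k$-cycles of mass at most $C(n)\int_M\rho^{k-n}$. Apply Theorem~\ref{AP}.
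\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $D\geq1$. Let $V(t)$ be the volume of a ball of radius $t$ in hyperbolic 4-space. By the Bishop--Gromov inequality, $\vol(M)\leq V(D)$, every unit ball has volume greater than $vV(1)/V(D)$, and $M$ is covered by at most $V(D)/V(1/2)$ unit balls. Apply Theorem~\ref{CN} with $a=3$ to each of these balls. By \eqref{rh}, we obtain
$$\vol\{\rho<s\}\leq C_1(v,D)\,s^3,\qquad0<s\leq1.$$
Therefore
$$\int_M\rho^{-2}=\vol(M)+2\int_0^1s^{-3}\vol\{\rho<s\}\,ds\leq V(D)+2C_1(v,D).$$
Theorem~\ref{ineq} with $n=4$ and $k=2$ now gives the result, with
\[F(v,D)=C(4)\bigl(V(D)+2C_1(v,D)\bigr).\qedhere\]
\end{proof}

\begin{remark}
With $a=7/2$, the same computation bounds $\int_M\rho^{-m}$ for $m=1,2,3$ in any dimension. Thus $A_k(M)\leq F(n,v,D)$ for every closed $n$-manifold with $|\Ric|\leq n-1$, $\vol(M)>v$ and $\diam(M)\leq D$, whenever $k\geq1$ and $n-3\leq k<n$.
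\end{remark}

\end{document}
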